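\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hA}[1]{$\mathbf{(A_{#1})}$}
\newcommand{\hB}{$\mathbf{(B)}$}

\title{Approximation of a stationary Markov process on long time horizons:\\ optimal range and limiting error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
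Pag\`es and Panloup proved that the weighted empirical measures of the shifts of a scheme with decreasing step converge a.s.\ to the law of a stationary Feller process. Their theorem concerns bounded time intervals. We extend it to intervals $[0,T]$ of arbitrary length, in the time-averaged Skorokhod distance. If the process forgets its initial value on average, the error is asymptotically given by a deterministic formula involving only the weights and a distortion--rate function of the process. For the usual weights, the formula holds uniformly in $T$, and convergence takes place if and only if $T=o(\log\Gamma_n)$, where $\Gamma_n$ is the simulated time. No rate is assumed for the steps, the scheme or the ergodicity. The forgetting condition is necessary: without it, no sequence of horizons tending to infinity works for all schemes. For elliptic or confluent diffusions, we obtain the same optimal range in the uniform norm.
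\end{abstract}

\noindent\emph{Keywords:} Euler scheme; occupation measure; rate--distortion function; stationary process; very weak Bernoulli property; Wasserstein distance.

\section{Introduction}

\subsection{Aims and motivation}

Let $(X_t)$ be a Feller Markov process on $\R^d$ with invariant distribution $\nu$, and let $\PP_\nu$ be its law in the stationary regime. Consider positive steps $\gamma_n\to0$ and positive weights $\eta_n$ whose partial sums $\Gamma_n$ and $H_n$ tend to infinity, and set $\Gamma_0=0$. Pag\`es and Panloup \cite{PP} approximate $\PP_\nu$ from one trajectory of a discretization scheme $\bar X$ by
\[
\nu^{(n)}=\frac1{H_n}\sum_{k=1}^n\eta_k\,\delta_{\theta_{\Gamma_{k-1}}\bar X},
\qquad\text{where }\theta_t\alpha=\alpha(t+\cdot).
\]
Their main result \cite[Theorem 1]{PP} is a transfer principle: if the marginals of $\nu^{(n)}$ at time $0$ converge a.s.\ to $\nu$, then $\nu^{(n)}$ converges a.s.\ to $\PP_\nu$, weakly on the Skorokhod space.

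This topology only involves bounded time intervals. We ask on how long an interval $[0,T]$ the measure $\nu^{(n)}$ reproduces $\PP_\nu$, and what the error is beyond that length. Let $\W_T$ be the Kantorovich distance associated with the Skorokhod distance averaged over the shifts in $[0,T]$. When $\eta_n=\gamma_n$, our answer is
\begin{equation}\label{intro}
\sup_{T>0}\ \Bigl|\W_T(\nu^{(n)},\PP_\nu)-\D\Bigl(\frac{\log\Gamma_n}{T}\Bigr)\Bigr|\longrightarrow0\qquad\text{a.s.}
\end{equation}
The function $\D$ depends on the process but not on the scheme. It tends to $0$ at infinity, and it is positive everywhere unless $\nu$ is a Dirac mass. The admissible horizons are therefore exactly the sequences $T_n=o(\log\Gamma_n)$. We prove a similar formula for all the weights allowed in \cite{PP}.

The only additional assumption on the process is that it forgets its initial value on average. We show that when this fails, no growth of the horizon can be guaranteed.

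\subsection{Background}

The marginal procedure is due to Lamberton and Pag\`es \cite{LP1,LP2}. It was extended to L\'evy-driven SDE's by Panloup \cite{Pan} and to general Feller processes by Pag\`es and Rey \cite{PR}. On the path space, a central limit theorem for one functional with a fixed horizon is proved in \cite{PP2}. Wasserstein rates are known for marginal occupation measures \cite{CP,PP3}, and for independent paths on a fixed interval \cite{BLG,HY}.

The closest results on growing horizons come from ergodic theory. Take a stationary very weak Bernoulli sequence with finite alphabet and entropy $h$, observed exactly up to time $n$. By results of Ornstein and Weiss \cite{OW} and of Marton and Shields \cite{MS}, the empirical law of its blocks of length $k$ is consistent in Ornstein's $\bar d$-distance if $k\le(\log n)/(h+\eps)$, and is not if $k\ge(\log n)/(h-\eps)$; see \cite[Chapter III]{Sh}. In our setting, the observed process is a non-stationary approximation of unspecified accuracy, and the observations are weighted. We also identify the error above the threshold. To our knowledge, \eqref{intro} is new even for exact simulation.

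Several tools are borrowed. Time-averaged transport, the very weak Bernoulli property, and the comparison with independent blocks and its link with concentration belong to Ornstein's theory \cite{Or,Sh}. The function $\D$ is a continuous-time version of the distortion--rate function with prescribed output law \cite{SLY,BM}. Lemma \ref{words}(b) is a form of the soft covering argument of Wyner \cite{Wy}; see also Cuff \cite{Cu}. Lemma \ref{local} follows the martingale method of \cite{PP}.

\subsection{Notation}

Let $\DD=\DD(\R_+,\R^d)$ and $\alpha^S=\alpha(\cdot\wedge S)$. We fix a distance $\sd\le1$ which induces the Skorokhod topology and satisfies
\begin{equation}\label{loc}
\sd(\alpha,\alpha')\le\sup_{t\le S}|\alpha_t-\alpha'_t|+e^{-S}\qquad\text{for all }S\ge0,
\end{equation}
for instance the distance used in \cite{PP}. We will often use the standard fact
\begin{equation}\label{shift}
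\alpha_j\to\alpha,\quad s_j\to s,\quad s=0\text{ or $\alpha$ continuous at }s
\quad\Longrightarrow\quad\theta_{s_j}\alpha_j\to\theta_s\alpha .
\end{equation}
Set $\sd_0=\sd$ and, for $T>0$,
\[
\sd_T(\alpha,\alpha')=\frac1T\int_0^T\sd(\theta_t\alpha,\theta_t\alpha')\,dt .
\]
By \eqref{shift}, this distance is continuous on $\DD^2$. We define
\[
\W_T(\mu,\mu')=\inf_\pi\pi(\sd_T)=\sup_F|\mu(F)-\mu'(F)|,
\]
where $\pi$ runs over the couplings of $\mu$ and $\mu'$, and $F$ over the functionals that are $1$-Lipschitz for $\sd_T$. In particular, $\W_0$ metrizes weak convergence, which we denote by $\Rightarrow$.

For a probability $\Lambda$ on $\R_+$, let $[\Lambda]=\max_{i\in\mathbb N}\Lambda([i,i+1))$. We set
\[
\Lambda_n=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{\Gamma_{k-1}},\qquad w_{n,i}=\Lambda_n([i,i+1)).
\]
Let $\Lambda_{n,T}$ be the convolution of $\Lambda_n$ with the uniform law on $[0,T]$, and let
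\[
\nu^{(n,T)}=\int\delta_{\theta_t\bar X}\,\Lambda_{n,T}(dt),\qquad
\nu_0^{(n,T)}=\int\delta_{\bar X_t}\,\Lambda_{n,T}(dt).
\]
For $T=0$, these are $\nu^{(n)}$ and its marginal $\nu^{(n)}_0$. Finally, $I$, $\KL$ and $\Ent$ stand for mutual information, relative entropy and Shannon entropy, and $\|\cdot\|$ applied to a signed measure is its total variation.

The general results are stated in Section \ref{general} and applied to SDE's in Section \ref{sde}. They are proved in Section \ref{proofs}. Section \ref{finance} deals with stochastic volatility models.

\section{General results}\label{general}

\subsection{The error on an arbitrary horizon}

Throughout, $X$ is a c\`adl\`ag Markov process with semigroup $(P_t)$ and laws $(\PP_x)$. It is Feller in the following sense: $x\mapsto\PP_x$ is weakly continuous, and no $\PP_x$ has a fixed time of discontinuity. We assume that it has a unique invariant distribution $\nu$.

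A \emph{scheme} is a non-homogeneous Markov process $\bar X$ that is constant on each $[\Gamma_k,\Gamma_{k+1})$. Its filtration is $(\F_t)$, and $Q_t(\bar X_t,\cdot)$ is the law of $\theta_t\bar X$ given $\F_t$. We consider three assumptions.

\medskip
\hA0: $\nu^{(n)}_0\Rightarrow\nu$ a.s.

\smallskip
\hA1: $Q_{t_j}(x_j,\cdot)\Rightarrow\PP_x$ whenever $t_j\to\infty$ and $x_j\to x$.

\smallskip
\hA2: $[\Lambda_n]\log\log H_n\to0$.

\begin{remark}
All three follow from the assumptions of \cite[Theorem 1]{PP}. Indeed, \hA0 is their $\mathbf{(C_{0,1})}$. Their $\mathbf{(C_1)}$ and $\mathbf{(C_2)}$, combined with \eqref{shift}, give \hA1. Their condition
\begin{equation}\label{C3}
\eta_n\le C\gamma_nH_n^{\varepsilon}\quad\text{for some }\varepsilon<1
\end{equation}
gives $[\Lambda_n]=O(H_n^{\max(\varepsilon,0)-1})$, which is stronger than \hA2.
\end{remark}

The forgetting condition is the very weak Bernoulli property, written for a Markov process.

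\medskip
\hB: $\displaystyle\beta(L):=\int\W_L(\PP_x,\PP_\nu)\,\nu(dx)\longrightarrow0$ as $L\to\infty$.

\medskip
Both usual routes to the uniqueness of $\nu$, ellipticity and confluence, lead to \hB\ (see Section \ref{sde}). It fails, for example, if the stationary process is a rotation of a circle.

For $T>0$ and $R\ge0$, let
\[
\D_T(R)=\inf\bigl\{\E\,\sd_T(X,X'):\ X\sim\PP_\nu,\ X'\sim\PP_\nu,\ I(X;X')\le RT\bigr\}.
\]
When $\D=\lim_{T\to\infty}\D_T$ exists, we set $\Psi_n(0)=0$ and
\[
\Psi_n(T)=\sum_{i:\,w_{n,i}>0}w_{n,i}\,\D\Bigl(\frac{\log(1/w_{n,i})}{T}\Bigr).
\]

\begin{theorem}\label{main}
Assume \hA0, \hA1 and \hA2.

\textup{(a)} A.s., $\W_{T_n}(\nu^{(n)},\PP_\nu)\to0$ for every bounded sequence $(T_n)$.

\smallskip\noindent
Assume in addition \hB.

\textup{(b)} The functions $\D_T$ converge uniformly to a continuous, convex, non-increasing function $\D$, which tends to $0$ at infinity. If $\nu$ is not a Dirac mass, then $\D(R)>0$ for every $R\ge0$.

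\textup{(c)} A.s., for every sequence $(T_n)$ in $\R_+$ such that $(\nu_0^{(n,T_n)})_{n\ge1}$ is tight,
\[
\W_{T_n}(\nu^{(n)},\PP_\nu)-\Psi_n(T_n)\longrightarrow0 .
\]
\end{theorem}

The case $T_n=0$ of (a) is the weak convergence proved in \cite{PP}. The tightness required in (c) is necessary for convergence, so we obtain a complete criterion.

\begin{corollary}\label{iff}
Assume \hA0--\hA2 and \hB, and that $\nu$ is not a Dirac mass. A.s., for every sequence $(T_n)$, we have $\W_{T_n}(\nu^{(n)},\PP_\nu)\to0$ if and only if $(\nu_0^{(n,T_n)})$ is tight and
\[
\sum_iw_{n,i}\mathbf 1_{\{w_{n,i}\ge e^{-KT_n}\}}\longrightarrow0\qquad\text{for every }K>0 .
\]
\end{corollary}

\begin{proof}
Averaging a coupling over the shifts gives $\W_0(\nu^{(n,T)},\PP_\nu)\le\W_T(\nu^{(n)},\PP_\nu)$, so tightness is necessary. If $s_n(K)$ denotes the sum in the statement, then $\D(K)s_n(K)\le\Psi_n(T_n)\le s_n(K)+\D(K)$ for large $n$. We conclude by (b) and (c).
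\end{proof}

For the weights used in the applications of \cite{PP}, the result is uniform in the horizon.

\begin{corollary}\label{unif}
Assume \hA0, \hA1 and \hB. Suppose that $(\eta_n/\gamma_n)$ is non-increasing and that the family $(t^{-1}\int_0^t\delta_{\bar X_s}ds)_{t>0}$ is a.s.\ tight. Then
\begin{equation}\label{sup}
\sup_{T\ge0}\bigl|\W_T(\nu^{(n)},\PP_\nu)-\Psi_n(T)\bigr|\longrightarrow0\qquad\text{a.s.}
\end{equation}
If $\eta_n=\gamma_n$, the tightness follows from \hA0, and \eqref{intro} holds.
\end{corollary}

\begin{proof}
Condition \eqref{C3} holds with $\varepsilon=0$. Let $\bar\gamma=\sup_k\gamma_k$. Let $w$ equal $\eta_k/\gamma_k$ on $[\Gamma_{k-1},\Gamma_k)$ for $k\le n$, and $0$ after $\Gamma_n$. For $T\ge1$, the density of $\Lambda_{n,T}$ at $t$ is at most
\[
\frac1{TH_n}\int_0^{T+\bar\gamma}w\bigl((t-T)_++v\bigr)\,dv .
\]
This function of $t$ is non-increasing and its integral is at most $2+\bar\gamma$. Hence $\nu_0^{(n,T)}$ is dominated by $2+\bar\gamma$ times a mixture of the measures $t^{-1}\int_0^t\delta_{\bar X_s}ds$, and the family $(\nu_0^{(n,T)})_{n\ge1,T\ge1}$ is tight. We apply (c) for $T\ge1$. For $T\le1$, we use (a) and the bound $\Psi_n(T)\le\D(\log(1/[\Lambda_n]))$.

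If $\eta_n=\gamma_n$, then $\log(1/w_{n,i})=\log\Gamma_n+O(1)$ outside a set of indices of vanishing total weight. By convexity, $0\le\D(R)-\D(R')\le1-R/R'$ for $R<R'$, and \eqref{intro} follows.
\end{proof}

\begin{remark}
Let $\eta_n=n^{-r_1}$ and $\gamma_n=n^{-r_2}$, with $0<r_2\le r_1\le1$ and $r_2<1$. The unit interval containing $\Gamma_k$ has weight of order $k^{r_2-r_1}/H_n$. In \eqref{sup}, $\Psi_n(T)$ can thus be replaced by
\[
\D\Bigl(\frac{(1-r_2)\log n}T\Bigr)\quad\text{if }r_1<1,
\qquad\quad
\int_0^1\D\Bigl(\frac{u(1-r_2)\log n}T\Bigr)du\quad\text{if }r_1=1 .
\]
\end{remark}

\subsection{Necessity of the forgetting condition}

\begin{theorem}\label{nec}
Assume that \hB\ fails. Let $(\gamma_n)$ be any step sequence, let $\eta_n=\gamma_n$, and let $T_n\to\infty$. There exists a scheme satisfying \hA0 and \hA1 such that
\[
\limsup_{n\to\infty}\E\,\W_{T_n}(\nu^{(n)},\PP_\nu)>0 .
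\]
\end{theorem}

For $\eta_n=\gamma_n$ and $\nu$ not a Dirac mass, there are therefore only two possibilities. The horizons on which the transfer principle holds for every scheme satisfying \hA1 are the sequences $o(\log\Gamma_n)$ if \hB\ holds. If it fails, none of them tends to infinity.

\subsection{Unbounded functionals}

Suppose that $\W_{T_n}(\nu^{(n)},\PP_\nu)\to0$ and that $\sup_n\nu_0^{(n,T_n)}(|\cdot|^r)<\infty$. The optimal couplings, averaged over the shifts, converge weakly to the diagonal coupling. By uniform integrability, the transport cost for $T_n^{-1}\int_0^{T_n}|\alpha_t-\alpha'_t|^pdt$ then tends to $0$ for every $p\in(0,r)$.

On a fixed horizon, we also recover the second assertion of \cite[Theorem 1]{PP}. The two series conditions of its assumption $\mathbf{H(s,\varepsilon)}$ can be dropped, and the moment of order $s\ge2$ can be replaced by a first moment.

\begin{prop}\label{unb}
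Assume \hA0, \hA1 and \eqref{C3}. Let $\mathcal V\ge0$ be continuous, $S>0$ and $G(\alpha)=\sup_{t\le S}\mathcal V(\alpha_t)$. Suppose that $Q_{\Gamma_k}(x,G)\le C\mathcal V(x)$ for all $k$ and $x$, and that $\sup_n\nu_0^{(n)}(\mathcal V)<\infty$ a.s. Then, a.s.,
\[
\int F(\alpha^S)\,\nu^{(n)}(d\alpha)\longrightarrow\int F(\alpha^S)\,\PP_\nu(d\alpha)
\]
for every continuous $F$ such that $|F(\alpha^S)|\le C\,G(\alpha)^r$ for some $r\in[0,1)$.
\end{prop}

\section{Application to Brownian and L\'evy-driven SDE's}\label{sde}

\subsection{Convergence of the Euler scheme on all horizons}

We begin with two criteria for \hB.

\begin{prop}\label{crit}
Each of the following conditions implies \hB.

\textup{(i)} $\|P_t(x,\cdot)-\nu\|\to0$ for $\nu$-a.e.\ $x$.

\textup{(ii)} For $\nu\otimes\nu$-a.e.\ $(x,y)$, there is a coupling $(X,X')$ of $\PP_x$ and $\PP_y$ such that $T^{-1}\int_0^T\E[1\wedge|X_t-X'_t|]\,dt\to0$.
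\end{prop}

\begin{proof}
(i) A maximal coupling at time $t$ gives $\W_L(\PP_x,\PP_\nu)\le t/L+\|P_t(x,\cdot)-\nu\|$.

(ii) For each $T$, choose measurably an optimal coupling of $\PP_x$ and $\PP_y$ for the cost in (ii). Integrate it against $\nu\otimes\nu$ and average over the shifts in $[0,T]$. We obtain a coupling $\pi_T$ of $\PP_\nu$ with itself, with $\beta(T)\le\pi_T(\sd)$ and $\pi_T(1\wedge|\alpha_s-\alpha'_s|)\to0$ for every $s$. The family $(\pi_T)$ is tight, and its limit points are carried by the diagonal because $\PP_\nu$ has no fixed discontinuity. Hence $\pi_T(\sd)\to0$.
\end{proof}

Consider the equation
\begin{equation}\label{eds}
dX_t=b(X_{t-})\,dt+\sigma(X_{t-})\,dW_t+\kappa(X_{t-})\,dZ_t .
\end{equation}
The coefficients are locally Lipschitz with at most linear growth, $W$ is a Brownian motion, and $Z$ is an independent, centered, purely discontinuous L\'evy process with $\E|Z_1|^4<\infty$. Let $\bar X$ be the stepwise constant Euler scheme with non-increasing steps and a deterministic initial value. The increments of $Z$ may be exact, or approximated as in schemes (P) and (W) of \cite{PP}. We use the Lyapunov condition of \cite{PP}.

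\medskip
$\mathbf{(S_a)}$: There are $a\in(0,1]$, $c>0$ and a positive $\mathcal C^2$ function $V$ tending to infinity such that $D^2V$ is bounded, $|\nabla V|^2\le CV$, and
\[
|b|^2\le CV^a,\qquad\|\sigma\|^2+\|\kappa\|^2=o(V^a),\qquad\langle\nabla V,b\rangle\le C-cV^a .
\]

\begin{theorem}\label{euler}
Assume $\mathbf{(S_a)}$, uniqueness of $\nu$, and one of the conditions of Proposition \ref{crit}. Then \eqref{sup} holds whenever $(\eta_n/\gamma_n)$ is non-increasing.
\end{theorem}

\begin{proof}
Under $\mathbf{(S_a)}$ and uniqueness, $\nu_0^{(n)}\Rightarrow\nu$ a.s.\ for all weights such that $(\eta_n/\gamma_n)$ is non-increasing. This is \cite[Proposition 2]{PP} with $p=2$ and $q=1$; see \cite{LP2,Pan}. It gives \hA0 and, with $\eta_n=\gamma_n$, the tightness needed in Corollary \ref{unif}.

After a shift by $\Gamma_k$, the discretized noises are martingales with locally bounded variances, uniformly in $k$, and they converge in law to $(W,Z)$. The stability theorem for SDE's \cite[Theorem 5.4]{KP} and \eqref{shift} then give \hA1 and the continuity of $x\mapsto\PP_x$. Corollary \ref{unif} applies.
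\end{proof}

\subsection{The uniform norm for Brownian diffusions}

Assumption \hA1 allows the scheme to make rare large errors, which is why the general results use a time average. For diffusions, the average can be replaced by a supremum. Let $\U_T$ be the transport distance for the cost $1\wedge\sup_{t\le T}|\alpha_t-\alpha'_t|$.

\begin{theorem}\label{supnorm}
Let $\kappa=0$, let $b$ and $\sigma$ be Lipschitz, and let $\eta_n=\gamma_n=n^{-r}$ with $0<r<1$. Assume \hA0, and that $\nu$ has a moment of order $8$ and is not a Dirac mass. Suppose that $\sigma\sigma^*$ is everywhere invertible, or that for some $c>0$,
\begin{equation}\label{conf}
2\langle b(x)-b(y),x-y\rangle+\|\sigma(x)-\sigma(y)\|_{\mathrm{HS}}^2\le-c|x-y|^2\qquad\text{for all }x,y.
\end{equation}
Then, for a deterministic sequence $(T_n)$,
\[
\U_{T_n}(\nu^{(n)},\PP_\nu)\to0\ \text{ a.s.}\quad\Longleftrightarrow\quad T_n=o(\log n).
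\]
\end{theorem}

\begin{proof}
We first check \hB\ and
\begin{equation}\label{equi}
\sup_T\U_T(\PP_y,\PP_x)\to0\quad\text{as }y\to x .
\end{equation}
Under \eqref{conf}, both follow because $e^{ct}|X_t^x-X_t^y|^2$ is a supermartingale. In the elliptic case, the semigroup is strong Feller and irreducible \cite{SV}. For $t>0$, the measures $P_t(x,\cdot)$ are then equivalent and depend continuously on $x$ in total variation. Doob's theorem \cite{KS} gives Proposition \ref{crit}(i). A maximal coupling at a small time $t$ gives \eqref{equi}, since both paths stay near $x$ on $[0,t]$ with high probability.

By \eqref{loc}, $\W_T\le\U_T+1/T$. The condition $T_n=o(\log n)$ is therefore necessary, by Corollary \ref{unif} and the positivity of $\D$. Assume now that it holds. We may take $T=T_n$ to be a positive integer.

\emph{Step 1.} Let $\hat\nu^{(n)}=\int Q_t(\bar X_t,\cdot)\,\Lambda_n(dt)$. The classical strong error bound (see \cite[Lemma 2]{PP2}), iterated over unit intervals, gives
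\[
\U_T(Q_{\Gamma_k}(x,\cdot),\PP_x)\le Ce^{CT}(1+|x|)\gamma_{k+1}^{1/4}.
\]
This tends to $0$ uniformly for $k\ge\sqrt n$ and $x$ bounded, and the indices $k<\sqrt n$ have vanishing total weight. With \hA0 and \eqref{equi}, we obtain $\U_{T}(\hat\nu^{(n)},\PP_\nu)\to0$ a.s.

\emph{Step 2.} Fix $\eps>0$. For a continuous path on $[0,1]$, let $N$ be the least positive integer such that the path is bounded by $N$ and oscillates by at most $\eps$ on each $[l/N,(l+1)/N]$. Under $\PP_\nu$, the moments of order $8$ give $\PP(N>k)\le C_\eps k^{-3}$, so $\E N^2<\infty$. Encode the path by $N$ and by its values at the times $l/N$, rounded to $\eps\mathbb Z^d$. There are at most $e^{C_\eps N^2}$ codes with a given $N$, so the sum of $e^{-(C_\eps+1)N^2}$ over all codes is at most $1$.

Encode each of the $T$ unit intervals in this way. With probability at least $1-\eps$, we have $\sum_{i<T}N_i^2\le T\,\E N^2/\eps$. At most $e^{K_\eps T}$ sequences of codes satisfy this inequality. Hence there are $J\le e^{K_\eps T}=n^{o(1)}$ paths $a_1,\dots,a_J$ such that
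\[
h(\alpha)=1\wedge\min_l\sup_{t\le T}|\alpha_t-a_l(t)|\quad\text{satisfies}\quad\PP_\nu(h)\le(3+\sqrt d)\,\eps .
\]

\emph{Step 3.} Let $(B_l)$ be the partition of $\DD$ according to the nearest $a_l$, ties being broken by the index. Then
\[
\U_T(\nu^{(n)},\hat\nu^{(n)})\le\nu^{(n)}(h)+\hat\nu^{(n)}(h)+\sum_{l\le J}\bigl|(\nu^{(n)}-\hat\nu^{(n)})(B_l)\bigr| .
\]
Apply inequality \eqref{azuma} below with $S=T$ to $h$ and to each $\mathbf 1_{B_l}$. By the Borel--Cantelli lemma, a.s.\ for large $n$, the integrals of these $J+1$ functionals against $\nu^{(n)}-\hat\nu^{(n)}$ are at most $\Gamma_n^{-1/4}$ in absolute value. Now $J\Gamma_n^{-1/4}\to0$, and $\hat\nu^{(n)}(h)\le\PP_\nu(h)+o(1)$ by Step 1. We conclude by letting $\eps\to0$.
\end{proof}

\section{Proofs of the general results}\label{proofs}

The idea is to cut the paths into long blocks, and to round each block to a letter of a finite alphabet. Under \hB, the letters of the process and those of the scheme can be coupled with independent letters (Lemma \ref{couple}). For independent letters, the transport cost can be computed (Lemma \ref{words}). Lemmas \ref{bc} and \ref{local} control the errors simultaneously for all horizons.

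\subsection{Preliminary lemmas}

We use the Azuma and McDiarmid inequalities \cite{McD} in the following form. Let $Z$ be a sum of martingale differences bounded by constants $c_i$, or a centered function of independent variables whose oscillation in the $i$th variable is at most $c_i$. Then $\PP(|Z|>\eps)\le2\exp(-\eps^2/(2\sum c_i^2))$.

\begin{lemma}\label{bc}
Assume \hA2. Let $(Z_{n,m})_{n\ge1,m\in\mathbb N}$ be random variables such that, for some $C$, all $n\le n'$ and all $\eps>0$,
\[
|Z_{n,m}-Z_{n',m}|\le C\|\Lambda_n-\Lambda_{n'}\|,\qquad
\PP(|Z_{n,m}|>\eps)\le C\exp\Bigl(-\frac{\eps^2}C\max\bigl(m,[\Lambda_n]^{-1}\bigr)\Bigr).
\]
Then $\sup_m|Z_{n,m}|\to0$ a.s.
\end{lemma}

\begin{proof}
Let $n_l=\min\{n:H_n\ge(1+\eps)^l\}$. By \hA2, $[\Lambda_{n_l}]\log l\to0$. Bounding the maximum from below by the half-sum, we get $\sum_{l,m}\PP(|Z_{n_l,m}|>\eps)<\infty$. For $n_l\le n<n_{l+1}$, we have $\|\Lambda_n-\Lambda_{n_l}\|\le2(1-H_{n_l}/H_n)\le2\eps$. Hence $\limsup_n\sup_m|Z_{n,m}|\le(1+2C)\eps$ a.s.
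\end{proof}

\begin{lemma}\label{local}
Assume \hA1 and \hA2. A.s., the following holds for all sequences $n_j\to\infty$ and $(T_j)$.

\textup{(a)} If $T_j\in\mathbb N$ and $\nu_0^{(n_j,T_j)}\Rightarrow\mu$, then $\nu^{(n_j,T_j)}\Rightarrow\PP_\mu$.

\textup{(b)} If $T_j\to\infty$ and $(\nu_0^{(n_j,T_j)})$ is tight, then $\nu^{(n_j,T_j)}\Rightarrow\PP_\nu$.
\end{lemma}

\begin{proof}
For a measurable $F$ with $|F|\le1$, let $\zeta_t(F)=F(\theta_t\bar X)-Q_t(\bar X_t,F)$. Suppose that $F$ depends only on the path on $[0,S]$, with $S\in\mathbb N$. When $i$ runs over a residue class modulo $S+1$, the variables $\int_{[i,i+1)}\zeta_t(F)\Lambda(dt)$ are martingale differences bounded by $2\Lambda([i,i+1))$. Hence
\begin{equation}\label{azuma}
\PP\Bigl(\Bigl|\int\zeta_t(F)\,\Lambda(dt)\Bigr|>\eps\Bigr)\le2(S+1)\exp\Bigl(-\frac{\eps^2}{8(S+1)^2[\Lambda]}\Bigr).
\end{equation}
Since $[\Lambda_{n,m}]\le\min(2[\Lambda_n],1/m)$, Lemma \ref{bc} gives $\sup_m|\int\zeta_t(F)\Lambda_{n,m}(dt)|\to0$ a.s. By \eqref{loc}, this extends to every $\sd$-Lipschitz $F$. We apply it to a countable convergence-determining family of such functionals.

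By \hA1, $Q_t(x,F)\to\PP_x(F)$ locally uniformly, and the limit is continuous. Also, $\Lambda_{n,m}([0,t])\le\Lambda_n([0,t])\to0$ for each $t$. In case (a), it follows that $\int Q_t(\bar X_t,F)\Lambda_{n_j,T_j}(dt)\to\PP_\mu(F)$, which proves (a).

In case (b), replacing $T_j$ by its integer part changes the measures by $O(1/T_j)$ in total variation. By (a), every subsequence has a further subsequence converging to some $\PP_\mu$. Shifting $\nu^{(n,T)}$ by $s$ changes it by at most $2s/T$. As $\PP_\mu$ has no fixed discontinuity, $\mu P_s=\mu$ for every $s$. Hence $\mu=\nu$.
\end{proof}

In the next two lemmas, $(A,\varrho)$ is a finite metric space with $\varrho\le1$, and $q$ is a probability with full support on $A$. We equip $A^m$ with the distance $m^{-1}\sum_i\varrho(y_i,y'_i)$. We denote by $W^{(m)}$ the corresponding transport cost between measures of equal mass.

\begin{lemma}\label{couple}
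Let $(\mathcal G_i)$ be a filtration and let $Y_i$ be $A$-valued and $\mathcal G_{i+1}$-measurable. On a product extension of the probability space, there are i.i.d.\ variables $\xi_i$ with law $q$ such that the variables
\[
\varrho(Y_i,\xi_i)-W^{(1)}\bigl(\mathcal L(Y_i\mid\mathcal G_i),q\bigr)
\]
are martingale differences.
\end{lemma}

\begin{proof}
Choose a $\mathcal G_i$-measurable optimal coupling of $\mathcal L(Y_i\mid\mathcal G_i)$ and $q$. Using an independent uniform variable $U_i$, draw $\xi_i$ from the conditional law of this coupling given $Y_i$. Conditionally on $\mathcal G_i\vee\sigma(U_l,\,l<i)$, the law of $(Y_i,\xi_i)$ is the chosen coupling. Both assertions follow.
\end{proof}

Define
\[
\Delta(r)=\min\{\E\varrho(U,U'):\ U\sim q,\ U'\sim q,\ I(U;U')\le r\}.
\]
This function is non-increasing, convex and lower semicontinuous, and it vanishes for $r\ge\log|A|$. It is thus uniformly continuous on $\R_+$. For a finitely supported non-negative sequence $p=(p_j)$ with sum $|p|\le1$, set
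\[
\Phi_m(p)=\sum_{j:\,p_j>0}p_j\,\Delta\Bigl(\frac{\log(1/p_j)}m\Bigr).
\]
Let $\tau(y)$ be the empirical distribution of the letters of a word $y\in A^m$.

\begin{lemma}\label{words}
For every $\eps>0$, there are $C$ and $m_0$ such that the following holds for all $m\ge m_0$ and all $p$.

\textup{(a)} If $|p|=1$, then for any words $y_j\in A^m$,
\[
W^{(m)}\Bigl(\sum_jp_j\delta_{y_j},\,q^{\otimes m}\Bigr)\ge\Phi_m(p)-\eps-C\sum_jp_j\|\tau(y_j)-q\| .
\]

\textup{(b)} If $(\xi_i)$ is i.i.d.\ with law $q$ and $y_j=(\xi_j,\dots,\xi_{j+m-1})$, then
\[
\E\,W^{(m)}\Bigl(\sum_jp_j\delta_{y_j},\,|p|\,q^{\otimes m}\Bigr)\le\Phi_m(p)+\eps .
\]
\end{lemma}

\begin{proof}
(a) For a probability $\pi$ on $A^2$, write $\pi^1,\pi^2$ for its marginals and $I(\pi)$ for its mutual information. The function $\pi\mapsto\pi(\varrho)-\Delta(I(\pi))$ is continuous, and it is non-negative when $\pi^1=\pi^2=q$. By compactness, there is $C$ such that, for every $\pi$,
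\begin{equation}\label{stab}
\pi(\varrho)\ge\Delta(I(\pi))-\eps/2-C\|\pi^1-q\|-C\|\pi^2-q\| .
\end{equation}
Realize an optimal coupling as $(y_J,U)$, with $J\sim p$ and $U\sim q^{\otimes m}$. Let
\[
\pi_j=\frac1m\sum_i\delta_{y_{j,i}}\otimes\mathcal L(U_i\mid J=j).
\]
The cost of the coupling is $\sum_jp_j\pi_j(\varrho)$, and $\pi_j^1=\tau(y_j)$. Relative entropy is jointly convex, and it is superadditive with respect to a product measure. Since $\mathcal L(U\mid J=j)\le q^{\otimes m}/p_j$, we get
\[
I(\pi_j)\le\KL(\pi_j\,|\,\pi_j^1\otimes q)\le\frac1m\sum_i\KL\bigl(\mathcal L(U_i\mid J=j)\,|\,q\bigr)\le\frac1m\log\frac1{p_j}.
\]
Moreover, $\sum_jp_j\|\pi_j^2-q\|\le\E\|\tau(U)-q\|\le\sqrt{|A|/m}$. It remains to apply \eqref{stab} to each $\pi_j$ and to sum.

(b) Fix $h>0$. Let $r_j$ be the largest element of $h\mathbb N$ not exceeding
\[
\min\bigl(m^{-1}\log(1/p_j)-2h,\ \log|A|+h\bigr),
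\]
and let $r_j=0$ if there is none. The $r_j$ lie in a finite set that does not depend on $m$ or $p$. For $h$ small enough, $\sum_jp_j\Delta(r_j)\le\Phi_m(p)+\eps/2$.

For each value $r$, let $\pi_r$ be optimal for $\Delta(r)$, and let $k_r$ be the density of $\pi_r^{\otimes m}$ with respect to $q^{\otimes m}\otimes q^{\otimes m}$. Move the mass $p_j$ from $y_j$ according to the probability $k_{r_j}(y_j,z)q^{\otimes m}(dz)$. The expected cost is $\sum_jp_j\Delta(r_j)$. The resulting measure has density $\sum_rf_r$, where
\[
f_r(z)=\sum_{j:\,r_j=r}p_jk_r(y_j,z),\qquad\sum_r\E f_r(z)=|p| .
\]
As $\varrho\le1$, it suffices to show that $\E\int|f_r-\E f_r|\,dq^{\otimes m}\to0$ for each $r$, uniformly in $p$.

This is clear for $r=0$, since $k_0=1$. For $r>0$, the indices involved satisfy $p_j\le e^{-m(r+2h)}$. Split $k_r$ according to whether or not $k_r\le e^{m(r+h)}$. The square of the truncated part has integral at most $e^{m(r+h)}$, and $y_j$ and $y_{j'}$ are independent when $|j-j'|\ge m$. A variance bound for the truncated part therefore gives
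\[
\E\int|f_r-\E f_r|\,dq^{\otimes m}\le2\pi_r^{\otimes m}\bigl(k_r>e^{m(r+h)}\bigr)+\bigl(2m\,e^{-mh}\bigr)^{1/2}.
\]
The first term tends to $0$ by the law of large numbers, because $I(\pi_r)\le r$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: bounded horizons.} By \hA0 and Lemma \ref{local}(a) with $T_j=0$, we have $\nu^{(n)}\Rightarrow\PP_\nu$ a.s. Represent this convergence by paths $\alpha_n\to\alpha$. Along a subsequence where $T_n$ has a finite limit, \eqref{shift} and dominated convergence give
\[
\sd_{T_n}(\alpha_n,\alpha)=\int_0^1\sd(\theta_{vT_n}\alpha_n,\theta_{vT_n}\alpha)\,dv\longrightarrow0 .
\]
This proves (a). From now on, we assume \hB.

\medskip
\emph{Step 2: the alphabet.} Fix $\eps>0$. Choose $L\ge1/\eps$ with $\beta(L)\le\eps$, and let $\varrho=\sd_L$. By \eqref{loc}, $\varrho(\alpha,\alpha^L)\le1/L$. Using a finite partition into continuity sets for the law of $X^L$, we find a finite set $A\subset\DD$ and a map $\phi:\DD\to A$ such that $\phi$ depends only on $\alpha^L$, is $\PP_\nu$-a.s.\ continuous, and satisfies
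\[
\int\varrho(\alpha,\phi(\alpha))\,\PP_\nu(d\alpha)\le2\eps .
\]
After merging null cells, $q=\PP_\nu\circ\phi^{-1}$ has full support. Set
\[
g(x)=W^{(1)}(\PP_x\circ\phi^{-1},q),\qquad g_t(x)=W^{(1)}(Q_t(x,\cdot)\circ\phi^{-1},q).
\]
The triangle inequality gives $\nu(g)\le\beta(L)+4\eps\le5\eps$. For $\nu$-a.e.\ $x$, the map $\phi$ is $\PP_x$-a.s.\ continuous, so \hA1 yields
\begin{equation}\label{gt}
g_t(x')\to g(x)\qquad\text{as }t\to\infty,\ x'\to x .
\end{equation}

For $T\ge L$ and $u\in[0,L]$, let $m=\lfloor T/L\rfloor$ and $\Theta_u\alpha=(\theta_{u+iL}\alpha)_{0\le i<m}\in\DD^m$. We extend the notation $W^{(m)}$ to $\DD^m$. The distance between $\Theta_u\alpha$ and $\Theta_u\alpha'$ is the average of $\sd(\theta_t\alpha,\theta_t\alpha')$ over $[u,u+mL]$, which is within $2L/T$ of $\sd_T(\alpha,\alpha')$. Since couplings of image measures can be lifted,
\begin{equation}\label{cut}
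\bigl|\W_T(\mu,\mu')-W^{(m)}(\mu\circ\Theta_u^{-1},\mu'\circ\Theta_u^{-1})\bigr|\le2L/T .
\end{equation}
Apply Lemma \ref{couple} to the letters $\phi(\theta_{u+iL}X)$ of the stationary process. By the Markov property,
\begin{equation}\label{target}
W^{(m)}(\PP_\nu\circ\Theta_u^{-1},q^{\otimes m})\le2\eps+\nu(g)\le7\eps .
\end{equation}

\emph{Step 3: existence of $\D$.} The least cost of a coupling $(U,U')$ of $q^{\otimes m}$ with itself such that $I(U;U')\le mr$ is $\Delta(r)$. Indeed, product couplings attain this value. Conversely, $I(U;U')\ge\sum_iI(U_i;U'_i)$ and $\Delta$ is convex.

The coupling in \eqref{target} with $u=0$ provides a kernel from $\PP_\nu$ to $q^{\otimes m}$ and a kernel in the other direction. Applying one of them independently to the two coordinates of a coupling does not increase the mutual information. It changes the cost by at most $14\eps+2L/T$. Hence $|\D_T(R)-\Delta(RT/m)|\le14\eps+2L/T$ for all $R$.

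As $T\to\infty$, $\Delta(RT/m)\to\Delta(LR)$ uniformly in $R$. Since $\eps$ is arbitrary, $(\D_T)$ is uniformly Cauchy, and its limit satisfies
\begin{equation}\label{DDelta}
\sup_{R\ge0}|\D(R)-\Delta(LR)|\le14\eps .
\end{equation}
This proves (b), except for positivity.

\medskip
\emph{Step 4: the letters of the scheme.} For an integer $M\ge1$, let $G_M$ be the upper semicontinuous envelope of
\[
\alpha\mapsto\sup_{0\le v\le L/M,\ t\ge M}\bigl[\varrho(\alpha,\phi(\theta_v\alpha))+g_t(\alpha_v)\bigr].
\]
By \eqref{shift} and \eqref{gt}, $G_M$ decreases $\PP_\nu$-a.s.\ to $\varrho(\alpha,\phi(\alpha))+g(\alpha_0)$. We fix $M$ such that $\PP_\nu(G_M)\le8\eps$, and we set $\delta=L/M$ and $j(s)=\lceil s/\delta\rceil$.

Let $Y_j=\phi(\theta_{j\delta}\bar X)$. Apply Lemma \ref{couple} along each residue class modulo $M$. We get variables $\xi_j$ such that, along each class, the $\xi_j$ are i.i.d.\ with law $q$ and the $\varrho(Y_j,\xi_j)-g_{j\delta}(\bar X_{j\delta})$ are martingale differences. Define
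\[
y_j=(\xi_{j+iM})_{0\le i<m},\qquad p_j^u=\Lambda_n\{t:j(t+u)=j\},\qquad\mu^u=\sum_jp_j^u\delta_{y_j}.
\]
We write $\langle\,\cdot\,\rangle$ for the average over $u\in[0,L]$. If $t\sim\Lambda_n$, and $u$ and $i\in\{0,\dots,m-1\}$ are uniform and independent, then $t+u+iL\sim\Lambda_{n,mL}$. The total weight of the letter $\xi_l$ is therefore
\begin{equation}\label{pbar}
\bar p_l:=\Bigl\langle\frac1m\sum_{i<m}p^u_{l-iM}\Bigr\rangle=\Lambda_{n,mL}\{s:j(s)=l\},
\qquad\text{and}\qquad\sum_l\bar p_l^{\,2}\le C\min\bigl([\Lambda_n],1/m\bigr).
\end{equation}

For each residue class $\mathcal C$, consider the three variables
\[
\Bigl\langle W^{(m)}\Bigl(\sum_{j\in\mathcal C}p^u_j\delta_{y_j},\sum_{j\in\mathcal C}p_j^u\,q^{\otimes m}\Bigr)\Bigr\rangle,\quad
\Bigl\langle\sum_{j\in\mathcal C}p_j^u\|\tau(y_j)-q\|\Bigr\rangle,\quad
\sum_{l\in\mathcal C}\bar p_l\bigl[\varrho(Y_l,\xi_l)-g_{l\delta}(\bar X_{l\delta})\bigr].
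\]
They are Lipschitz functions of $\Lambda_n$ in total variation. The first two are functions of the independent variables $(\xi_l)_{l\in\mathcal C}$, with oscillation at most $2\bar p_l$ in $\xi_l$. The third is a sum of martingale differences bounded by $\bar p_l$. By \eqref{pbar} and Lemma \ref{bc}, a.s., each of them differs from its expectation by $o(1)$ as $n\to\infty$, uniformly in $m$.

The expectation of the second variable is at most $\sqrt{|A|/m}$. We apply Lemma \ref{words}(a) to $\mu^u$ for a lower bound, and we add up Lemma \ref{words}(b) over the $M$ classes for an upper bound. This gives, a.s.,
\begin{equation}\label{iid}
\bigl\langle W^{(m)}(\mu^u,q^{\otimes m})-\Phi_m(p^u)\bigr\rangle\longrightarrow0\qquad\text{as }\min(n,m)\to\infty .
\end{equation}

\emph{Step 5: proof of \textup{(c)}.} We work on the event where the preceding a.s.\ statements hold for every rational $\eps$. This event does not depend on $(T_n)$, and the auxiliary randomness is removed by Fubini's theorem. Along a subsequence where $T_n$ is bounded, $\Psi_n(T_n)\to0$ because $[\Lambda_n]\to0$, and (a) applies. We may thus assume that $T=T_n\to\infty$. Lemma \ref{local}(b) then gives $\nu^{(n,mL)}\Rightarrow\PP_\nu$, since $\|\nu^{(n,mL)}-\nu^{(n,T)}\|\le2L/T$.

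Couple $\Theta_u\theta_t\bar X$ with $y_{j(t+u)}$, where $t\sim\Lambda_n$. Using the third variable of Step 4, and then $\Lambda_{n,mL}([0,M])\to0$, we obtain
\begin{align*}
\bigl\langle W^{(m)}(\nu^{(n)}\circ\Theta_u^{-1},\mu^u)\bigr\rangle
&\le\int\bigl[\varrho(\theta_s\bar X,Y_{j(s)})+\varrho(Y_{j(s)},\xi_{j(s)})\bigr]\Lambda_{n,mL}(ds)\\
&=\int\bigl[\varrho(\theta_s\bar X,Y_{j(s)})+g_{j(s)\delta}(\bar X_{j(s)\delta})\bigr]\Lambda_{n,mL}(ds)+o(1)\\
&\le\nu^{(n,mL)}(G_M)+o(1)\ \le\ 8\eps+o(1).
\end{align*}
The last inequality holds because $G_M$ is bounded and upper semicontinuous. Together with \eqref{cut}, \eqref{target} and \eqref{iid}, this gives
\[
\limsup_n\bigl|\W_T(\nu^{(n)},\PP_\nu)-\langle\Phi_m(p^u)\rangle\bigr|\le15\eps .
\]

It remains to pass from the cells of length $\delta$ to the unit intervals. Each cell of one partition meets at most $K=2+\delta+1/\delta$ cells of the other. Hence, for $z>0$,
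\[
\Lambda_n\bigl\{t:p^u_{j(t+u)}<e^{-z}w_{n,\lfloor t\rfloor}\bigr\}\le\sum_iKe^{-z}w_{n,i}=Ke^{-z},
\]
and the same bound holds with the two masses exchanged. Take $z=\sqrt m$. Since $\Delta$ is uniformly continuous and eventually zero, and $mL/T\to1$, we get
\[
\Phi_m(p^u)-\sum_iw_{n,i}\,\Delta\Bigl(\frac{L\log(1/w_{n,i})}T\Bigr)\longrightarrow0,
\]
uniformly in $u$. By \eqref{DDelta}, $\limsup_n|\W_T(\nu^{(n)},\PP_\nu)-\Psi_n(T)|\le29\eps$. This proves (c).

\medskip
\emph{Step 6: positivity of $\D$.} Suppose that $\D(R)=0$ for some $R>0$. We show that $\nu$ is a Dirac mass. Fix $S>0$. For large $T$, there are couplings $(X,X')$ of $\PP_\nu$ with itself such that $I(X;X')\le RT$ and $\E\,\sd_T(X,X')\le e_T$, with $0<e_T\to0$.

The function $h(t)=I(X^t;X')$ is non-decreasing and bounded by $RT$, so
\[
\frac1T\int_0^T\bigl(h(t+S)-h(t)\bigr)dt\le RS .
\]
By Markov's inequality, there is $t\le T$ such that $h(t+S)-h(t)\le3RS$ and $\E\,\sd(Z,Z')\le3e_T$, where $Z=\theta_tX$ and $Z'=\theta_tX'$. The Markov property and the chain rule give
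\[
I(Z^S;Z'\mid Z_0)\le I\bigl(Z^S;(X^t,X')\mid Z_0\bigr)=I(Z^S;X'\mid X^t)=h(t+S)-h(t)\le3RS .
\]
Let $\psi$ be a finite-valued, $\PP_\nu$-a.s.\ continuous function of $\alpha^S$. Then $\PP(\psi(Z)\ne\psi(Z'))\to0$ as $T\to\infty$, and Fano's inequality yields
\[
\int\Ent(\PP_x\circ\psi^{-1})\,\nu(dx)=\Ent(\psi(Z)\mid Z_0)\le3RS .
\]
Let $\psi$ run through a refining sequence that separates the stopped paths. By monotone convergence, for $\nu$-a.e.\ $x$, these entropies stay bounded. The law of $X^S$ under $\PP_x$ is then purely atomic.

For such an $x$, the atoms are continuous paths, because $\PP_x$ has no fixed discontinuity. Let $f$ be bounded and continuous. The Feller assumption makes $(t,y)\mapsto P_tf(y)$ continuous. Thus $N_t=P_{S-t}f(X_t)$, $t\le S$, is a continuous martingale with countably many possible paths. On the event $\{\langle N\rangle_S>a\}$, $a>0$, its Dambis--Dubins--Schwarz Brownian motion restricted to $[0,a]$ lies in a countable set. This event is therefore negligible, and $f(X_S)=P_Sf(x)$ a.s.

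Letting $S$ range over the positive rationals, we see that $\PP_x$ is a Dirac mass for $\nu$-a.e.\ $x$. Then $\beta(L)=\PP_\nu^{\otimes2}(\sd_L)=\PP_\nu^{\otimes2}(\sd)$ for every $L$. By \hB, this number is zero, so $\nu$ is a Dirac mass. \qed

\subsection{Proof of Theorem \ref{nec}}

Since $\nu$ is unique, $\PP_\nu$ is ergodic, and $t^{-1}\int_0^tP_s(x,\cdot)ds\Rightarrow\nu$ for $\nu$-a.e.\ $x$. As \hB\ fails, we can fix such an $x$ with
\begin{equation}\label{bad}
\limsup_{T\to\infty}\W_T(\PP_x,\PP_\nu)>0 .
\end{equation}
Let $Z^\lambda$ be the stationary process which restarts from $x$ at the points of a Poisson process of rate $\lambda$ on $\R$, and follows an independent path with law $\PP_x$ after each restart. Denote its law by $\Pi_\lambda$. Its marginal $\pi_\lambda=\int_0^\infty\lambda e^{-\lambda s}P_s(x,\cdot)ds$ converges weakly to $\nu$ as $\lambda\to0$. Set $e(\lambda)=\sup_{T>0}\W_T(\Pi_\lambda,\PP_\nu)$.

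\medskip
\emph{Step 1: $e(\lambda)$ does not tend to $0$ as $\lambda\to0$.} Suppose that it does. Let $F$ be $1$-Lipschitz for $\sd_T$ with $\PP_\nu(F)=0$, and let $F^*=\sup_{s\le T}|F\circ\theta_s|$. The functionals $F\circ\theta_s$, $s\le T$, and $F^*$ are $2$-Lipschitz for $\sd_{2T}$. We claim that
\begin{equation}\label{max}
\PP_\nu(F^*)\to0\quad\text{as $T\to\infty$, uniformly in }F .
\end{equation}

Given $\eps\in(0,1)$, choose $\lambda$ with $e(\lambda)\le\eps$, and let $L=(1+1/\lambda)/\eps$. On each interval $[iL,(i+1)L)$, let $\tilde Z$ equal $x$ until the first restart in that interval, and $Z^\lambda$ afterwards. These pieces of $\tilde Z$ are independent. By \eqref{loc},
\[
\E\int_{iL}^{(i+1)L}\sd(\theta_t\tilde Z,\theta_tZ^\lambda)\,dt\le1/\lambda+1=\eps L .
\]
Hence $\W_{2T}(\mathcal L(\tilde Z),\PP_\nu)\le3\eps$ for large $T$. In particular, $|\E F(\theta_s\tilde Z)|\le6\eps$ for $s\le T$.

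By \eqref{loc} again, changing the $i$th piece changes $F(\theta_s\tilde Z)$ by at most
\[
c_i=\frac1T\int_s^{s+T}(1\wedge e^{t-iL})\mathbf 1_{\{t<(i+1)L\}}\,dt .
\]
We have $c_i\le(L+1)/T$ and $\sum_ic_i\le3$. For fixed $\delta>0$, McDiarmid's inequality and a union bound give
\[
\E\max_{s\in\delta\mathbb N,\,s\le T}|F(\theta_s\tilde Z)|\le6\eps+o(1).
\]
Under $\PP_\nu$, the expectation of the same maximum is thus at most $12\eps+o(1)$.

Let $\omega_\delta(\alpha)=\sup_{v<\delta}\sd(\alpha,\theta_v\alpha)$. The functional $F^*$ exceeds the maximum over the grid by at most $T^{-1}\int_0^{2T}\omega_\delta\circ\theta_t\,dt$. The expectation of this term is $2\PP_\nu(\omega_\delta)$, which tends to $0$ with $\delta$ by \eqref{shift}. This proves \eqref{max}.

It follows that $\Pi_{1/T}(F^*)\le\PP_\nu(F^*)+2e(1/T)\to0$. With probability $(1-e^{-1})e^{-1}>1/5$, the first restart of $Z^{1/T}$ after time $0$ occurs before $T$ and is followed by no other restart for a time $T$. Conditionally on this event, the path after that restart agrees on $[0,T]$ with a path of law $\PP_x$. Therefore $|\PP_x(F)|\le1/T+5\,\Pi_{1/T}(F^*)\to0$, uniformly in $F$. This contradicts \eqref{bad}.

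\medskip
\emph{Step 2: the scheme.} By Step 1, there are $\eps>0$, rates $\lambda_j\downarrow0$, horizons $S_j$ and functionals $F_j$, $1$-Lipschitz for $\sd_{S_j}$, such that $\PP_\nu(F_j)=0$ and $\Pi_{\lambda_j}(F_j)\ge\eps$.

We choose times $t_1<t_2<\cdots$ inductively, with $t_j\ge jt_{j-1}$. Let $Z$ start from $x$, evolve as $X$, and restart from $x$ at rate $\lambda_j$ during $[t_j,t_{j+1})$. We realize it from independent processes $Z^{\lambda_j}$, so that $Z=Z^{\lambda_j}$ from the first restart after $t_j$ until $t_{j+1}$. Set $\bar X_t=Z_{\Gamma_k}$ on $[\Gamma_k,\Gamma_{k+1})$. The restart rate tends to $0$, and sampling on grids of vanishing mesh preserves Skorokhod limits. Hence \hA1 holds.

Let $(f_l)$ be a convergence-determining sequence of continuous functions bounded by $1$. The covariances of $f_l(Z^\lambda_t)$ decay like $e^{-\lambda|t-s|}$. The averages $\Gamma_n^{-1}\sum_{k\le n}\gamma_kf_l(Z^\lambda_{\Gamma_{k-1}})$ thus have variance $O(1/\Gamma_n)$. They converge a.s.\ to $\pi_\lambda(f_l)$, first along indices with $\Gamma_{n_i}\sim i^2$, and then along all indices by boundedness.

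We take $t_j$ so large that, outside an event of probability $2^{-j}$, two properties hold. First, the averages for $\lambda=\lambda_j$ are within $1/j$ of their limits whenever $l\le j$ and $\Gamma_n\ge t_j$. Second, $Z^{\lambda_j}$ restarts during $[t_j,(1+1/j)t_j]$. Then a.s., for large $j$ and $\Gamma_n\in[t_j,t_{j+1})$, the number $\nu_0^{(n)}(f_l)$ is within $O(1/j)$ of a convex combination of $\pi_{\lambda_{j-1}}(f_l)$ and $\pi_{\lambda_j}(f_l)$. This gives \hA0.

Finally, the values of $T^{-1}\int_0^TF_j\circ\theta_t\,dt$ at $\alpha$ and $\alpha'$ differ by at most $\sd_T(\alpha,\alpha')+S_j/T$. Hence
\[
\W_{T_n}(\nu^{(n)},\PP_\nu)\ge\nu^{(n,T_n)}(F_j)-S_j/T_n .
\]
If $t_{j+1}$ were infinite, the expectation of the right-hand side would tend to $\Pi_{\lambda_j}(F_j)\ge\eps$. Choose $n_j\ge j$ for which it would exceed $\eps/2$. By \eqref{loc}, if $t_{j+1}$ is large enough, it exceeds $\eps/4$ whatever happens after $t_{j+1}$. We add this requirement to the choice of $t_{j+1}$, and the theorem follows. \qed

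\subsection{Proof of Proposition \ref{unb}}

The functional $\alpha\mapsto F(\alpha^S)$ is $\PP_\nu$-a.s.\ continuous. By Theorem \ref{main}(a) and uniform integrability, it suffices to prove that $\sup_n\nu^{(n)}(G^r)<\infty$ a.s.\ for every $r\in(0,1)$.

Let $h>0$ and $a_k=\eta_kH_k^{-1-h}$. Grouping the indices according to the dyadic size of $H_k$ shows that $\sum_ka_k\mathcal V(\bar X_{\Gamma_{k-1}})<\infty$ a.s. If we keep only the indices at which the partial sums of this series are at most a given constant, then $\sum_ka_kG(\theta_{\Gamma_{k-1}}\bar X)$ has finite expectation. The latter series therefore converges a.s., and $\nu^{(n)}(G)=O(H_n^h)$ for every $h>0$.

It is enough to consider the last index $n$ of each non-empty set $\{n:2^l\le H_n<2^{l+1}\}$, since the other measures of that set are at most $2\nu^{(n)}$. Let $K_n=[\Lambda_n]^{-1/4}$, which by \eqref{C3} grows at least like a positive power of $H_n$. We have
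\[
\nu^{(n)}(G^r)\le1+\nu^{(n)}(G\wedge K_n)+K_n^{r-1}\nu^{(n)}(G),
\]
and the last term tends to $0$. Apply \eqref{azuma} to $(G\wedge K_n)/K_n$ with $\eps=1/K_n$. By the Borel--Cantelli lemma along these indices, $\nu^{(n)}(G\wedge K_n)\le C\nu_0^{(n)}(\mathcal V)+1$ eventually, a.s. \qed

\section{Long maturities in stationary stochastic volatility models}\label{finance}

The functionals that are $1$-Lipschitz for $\sd_T$ have a financial interpretation. They are the finite payoffs of the form
\[
F(\alpha)=\sup_{f\in\mathcal H}\frac1T\int_0^Tf(t,\theta_t\alpha)\,dt,
\]
where $\mathcal H$ is an arbitrary family of cash-flow schedules and each $f(t,\cdot)$ is $1$-Lipschitz for $\sd$. Every $1$-Lipschitz $F$ is obtained in this way, because $F(\alpha)=\sup_{\alpha'}[F(\alpha')-\sd_T(\alpha,\alpha')]$. Thus $\W_T(\nu^{(n)},\PP_\nu)$ is the worst pricing error made by one simulation over all such contracts of maturity $T$ on the stationary factors. Our lower bounds concern this worst case; a single contract fixed in advance may be priced correctly at longer maturities.

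Both models treated in \cite{PP} satisfy \hB. In the Barndorff-Nielsen--Shephard model, $dv_t=-\mu v_t\,dt+dZ_t$ with $\mu>0$ and $Z$ a tempered stable subordinator. Two solutions driven by the same noise satisfy $v_t-v'_t=e^{-\mu t}(v_0-v'_0)$. After centering $Z$, $\mathbf{(S_1)}$ holds with $V(v)=1+v^2$, so Theorem \ref{euler} applies.

In the Heston model, the stationary factors used in \cite{PP} solve
\[
dv_t=k(\bar v-v_t)\,dt+\varsigma\sqrt{v_t}\,dW^2_t,\qquad dy_t=-y_t\,dt+\sqrt{v_t}\,dW^1_t ,
\]
with $k>0$. For two solutions driven by the same noise, the comparison theorem gives $\E|v_t-v'_t|=e^{-kt}|v_0-v'_0|$. Consequently,
\[
\E|y_t-y'_t|^2\le e^{-2t}|y_0-y'_0|^2+\int_0^te^{-2(t-s)}\,\E|v_s-v'_s|\,ds\longrightarrow0 .
\]
Proposition \ref{crit}(ii) gives \hB. The general proofs are unchanged on the closed state space $\R_+\times\R$, so \eqref{intro} holds for any scheme of this model that satisfies \hA0 and \hA1.

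With the choice $\eta_n=\gamma_n=n^{-1/3}$ of \cite{PP}, the worst error after $n$ iterations is a.s.\ $\D\bigl(\tfrac{2\log n}{3T}\bigr)+o(1)$, uniformly in the maturity $T$.

\begin{thebibliography}{99}\small
\bibitem{BM} Y. Blau and T. Michaeli. Rethinking lossy compression: the rate-distortion-perception tradeoff. \emph{Proc. ICML}, 2019.
\bibitem{BLG} E. Boissard and T. Le Gouic. On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014).
\bibitem{CP} J.-F. Chassagneux and G. Pag\`es. A note on the $\mathcal W_2$-convergence rate of the empirical measure of an ergodic $\R^d$-valued diffusion. arXiv:2502.07704.
\bibitem{Cu} P. Cuff. Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{HY} X. He and F. Yuan. Sharp functional quantization and empirical Wasserstein rates for It\^o processes. arXiv:2608.07879.
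\bibitem{KS} A. Kulik and M. Scheutzow. A coupling approach to Doob's theorem. \emph{Rend. Lincei Mat. Appl.} 26 (2015).
\bibitem{KP} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991).
\bibitem{LP1} D. Lamberton and G. Pag\`es. Recursive computation of the invariant distribution of a diffusion. \emph{Bernoulli} 8 (2002).
\bibitem{LP2} D. Lamberton and G. Pag\`es. Recursive computation of the invariant distribution of a diffusion: the case of a weakly mean reverting drift. \emph{Stoch. Dyn.} 3 (2003).
\bibitem{MS} K. Marton and P. C. Shields. Entropy and the consistent estimation of joint distributions. \emph{Ann. Probab.} 22 (1994).
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.
\bibitem{Or} D. S. Ornstein. \emph{Ergodic Theory, Randomness, and Dynamical Systems}. Yale Univ. Press, 1974.
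\bibitem{OW} D. S. Ornstein and B. Weiss. How sampling reveals a process. \emph{Ann. Probab.} 18 (1990).
\bibitem{PP} G. Pag\`es and F. Panloup. Approximation of the distribution of a stationary Markov process with application to option pricing. \emph{Bernoulli} 15 (2009), 146--177.
\bibitem{PP2} G. Pag\`es and F. Panloup. Ergodic approximation of the distribution of a stationary diffusion: rate of convergence. \emph{Ann. Appl. Probab.} 22 (2012). Numbering as in arXiv:1009.0131.
\bibitem{PP3} G. Pag\`es and F. Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986.
\bibitem{PR} G. Pag\`es and C. Rey. Recursive computation of invariant distributions of Feller processes. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{Pan} F. Panloup. Recursive computation of the invariant measure of a stochastic differential equation driven by a L\'evy process. \emph{Ann. Appl. Probab.} 18 (2008).
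\bibitem{SLY} N. Saldi, T. Linder and S. Y\"uksel. Output constrained lossy source coding with limited common randomness. \emph{IEEE Trans. Inform. Theory} 61 (2015).
\bibitem{Sh} P. C. Shields. \emph{The Ergodic Theory of Discrete Sample Paths}. Amer. Math. Soc., 1996.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{Wy} A. D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975).
\end{thebibliography}

\end{document}
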